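\documentclass[aps,twocolumn,floatfix,nofootinbib,amsmath,amssymb]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ct}{\widetilde{C}_\ell}
\newcommand{\uP}{u_{\rm P}}

\begin{document}

\title{Separating primordial black holes from every astrophysical merger history with anisotropies in the stochastic gravitational-wave background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anisotropies of the stochastic gravitational-wave background have been proposed as a way to tell primordial from astrophysical black hole binaries, by comparing one model of each. We remove the astrophysical merger model from this comparison. In linear theory, and without the Limber approximation, we derive the optimal lower bound on the relative angular power of any background emitted at $z\lesssim30$, given only a lower limit on the product $bD$ of source bias and growth factor. It holds for all merger histories, delay times, masses and waveforms. We also derive an upper bound for inspiraling primordial binaries that does not depend on their mass function. For $bD\geq1$, which includes the bias law of the original proposal, the primordial spectrum lies below every astrophysical one at $120\leq\ell\leq300$. Subtracting a template of the matter at $z<3$ opens a gap of more than a factor of nine at $10\leq\ell\leq300$. An upper limit on the anisotropy can then exclude an astrophysical origin. For mixed populations we find the exact range of primordial fractions allowed by clustering. A condition on $bD$ is unavoidable, since an astrophysical population with $bD\simeq0.33$ can reproduce the primordial map. The results concern an ideal measurement and are not a detector forecast.
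\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The discovery of gravitational waves (GWs) from merging black holes \cite{Abbott} raised the possibility that some of these objects are primordial black holes (PBHs) \cite{Bird,Sasaki}. The abundance of PBHs is limited by many observations (see Ref.~\cite{Carr} for a review), but a small fraction of the dark matter is enough to give an appreciable merger rate. In the stellar mass range, a single merger at low redshift says little about whether its components were primordial or astrophysical black holes (ABHs).

Unresolved binaries add up to a stochastic gravitational-wave background (SGWB), which carries information from all redshifts \cite{Mandic,Wang18}. The isotropic spectra of the two populations are hard to tell apart \cite{Mukherjee}, and in the inspiral band both scale as $\nu^{2/3}$. The duty cycle of the signal has been put forward as an additional discriminant \cite{Braglia,Bagui}.

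The SGWB also inherits anisotropies from the large-scale structure \cite{Contaldi,Cusin17,Cusin18}. Wang, Vardanyan and Kohri \cite{WVK} computed their angular power spectrum for PBH binaries and found that it differs from an ABH prediction by more than the cosmic variance. Their comparison uses a single black hole mass, one astrophysical merger history and one bias law. The clustering of resolved mergers has been used in a similar way \cite{Raccanelli}. Libanore, Liguori and Raccanelli \cite{Libanore} forecast that a PBH share of about $60\%$ can be detected, or about $40\%$ with a galaxy survey, for parametrized rates and biases. Prospects for correlating the SGWB with galaxies are studied in Refs.~\cite{Alonso,Bertrand}. A limitation of the comparisons in Refs.~\cite{WVK,Libanore} is that rejecting a chosen ABH model does not reject an astrophysical origin, because the true merger history is poorly known at high redshift.

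In this paper we compare PBHs with a whole class of astrophysical populations, in which the merger history is a free function. We obtain three results. First, the relative angular power of the class has a positive minimum, which we characterize exactly and bound in closed form. Second, the PBH power lies below this minimum over a range of multipoles. This gives a test whose error probabilities are bounded uniformly over the class. Third, we find the necessary and sufficient condition for the clustering of the two populations to differ, and the exact set of PBH fractions compatible with a given clustering signal.

The idea that a smooth background cannot come from clustered sources is not ours. Kashlinsky, Mather and Odenwald \cite{KMO} turned the Limber equation into an inequality to limit the infrared background. Holder \cite{Holder} used top-hat redshift distributions to argue that the radio background is too smooth to come from galaxies. The comparison of clustering tomography with a measured monopole is known from the ultraviolet background \cite{Chiang}, and the removal of low-redshift structure with a template is known from CMB lensing \cite{Qu}. What we add is an optimal bound that remains exact for arbitrary radial distributions, a matching upper bound for PBHs, and the resulting separation and identification statements.

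Section~\ref{sec:rate} specifies the two populations. Section~\ref{sec:aps} derives the bounds, Sec.~\ref{sec:result} evaluates and applies them, and Sec.~\ref{sec:conc} discusses their limitations. We set $c=1$.

\section{Merger rate and clustering of black hole binaries}\label{sec:rate}

For PBHs we consider binaries formed in the early Universe. For an extended mass function their comoving merger rate is \cite{AliHaimoud,Chen,Raidal}
\begin{equation}\label{eq:rate}
\mathcal{R}_{\rm PBH}(\theta,t)=\mathcal{R}_0(\theta)\,(t_0/t)^{34/37},
\end{equation}
where $\theta$ denotes the binary parameters and $t_0$ is the age of the Universe. The mass function and the abundance enter only through $\mathcal{R}_0$, which we leave arbitrary. These binaries trace the matter, so their bias is $b=1$. As in Ref.~\cite{WVK}, we neglect initial clustering, disruption and binaries formed at late times. We work at frequencies where the contributing binaries are in circular inspiral and coalesce in much less than a Hubble time.

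For the astrophysical sources we adopt no merger rate, mass function or waveform. They may include neutron star and white dwarf binaries. Let $r$ be the comoving distance and $D(r)$ the linear growth factor on the light cone, normalized to $D(0)=1$. We make two assumptions.
\begin{enumerate}
\item[(i)] There is no emission beyond a distance $r_2$, set by the formation of the first stars.
\item[(ii)] The emission-weighted linear bias obeys
\begin{equation}\label{eq:beta}
b(r)D(r)\geq\beta(r)
\end{equation}
for a given positive continuous function $\beta$.
\end{enumerate}
We call any population with these properties astrophysical. For explicit numbers we take $\beta$ to be a constant $B$. The law $b=1+1/D$ of Ref.~\cite{WVK} gives $bD=1+D$ and is covered by $B=1$. The fit $b=1.2(1+z)^{0.59}$ used in Ref.~\cite{Libanore} gives $0.68\leq bD\leq1.2$ for $z\leq6$.

A constant lower bound needs to be imposed only at the birth of the binaries. Consider binaries with a given delay, born with bias $b_{\rm f}$ when the growth factor was $D_{\rm f}$. They move with the matter and their number is conserved until they merge, so $(b-1)D$ is constant \cite{Fry}. Hence
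\begin{equation}
bD=b_{\rm f}D_{\rm f}+(D-D_{\rm f})\geq b_{\rm f}D_{\rm f}.
\end{equation}
Averaging over birth times and delays preserves the bound.

\section{Bounds on the angular power spectrum of the SGWB anisotropies}\label{sec:aps}

We suppose that sources closer than $r_1>0$ are resolved and removed from both the monopole and the map, and write $I=[r_1,r_2]$. The remaining isotropic component is \cite{WVK}
\begin{equation}\label{eq:mono}
\overline{\Omega}=\frac{\nu}{\rho_{\rm c}}\int_{r>r_1}\!\dd r\,\mathcal{A},\qquad
\mathcal{A}=a\int\dd\theta\,\mathcal{R}\,\frac{\dd E_{\rm s}}{\dd\nu_{\rm s}},
\end{equation}
where $a$ is the scale factor, $\rho_{\rm c}$ is the critical density and $\nu_{\rm s}=\nu/a$ is the source frequency. Let $\dd\mu\propto\mathcal{A}\,\dd r$ be the fraction of $\overline\Omega$ emitted in $\dd r$. For an astrophysical population, $\mu$ may be any probability measure on $I$.

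We keep the density term of the anisotropy, which dominates on subhorizon scales \cite{Cusin18,WVK}. In linear theory it reads
\begin{equation}\label{eq:map}
\frac{\delta\Omega(\mathbf{e})}{\overline\Omega/4\pi}=\int\dd u(r)\,\delta_0(r\mathbf{e}),\qquad \dd u=bD\,\dd\mu .
\end{equation}
Here $\delta_0$ is the Gaussian linear density field at the present time, with power spectrum $P(k)$. We call $u$ the kernel. The reduced spectrum $\Ct=C_\ell(\overline\Omega/4\pi)^{-2}$ is
\begin{align}
\Ct[u]&=\int_0^\infty\dd k\,P(k)\,\hat u(k)^2,\label{eq:cl}\\
\hat u(k)&=\sqrt{2/\pi}\;k\int\dd u(r)\,j_\ell(kr).\nonumber
\end{align}
We take $\ell\geq2$ and abbreviate $L=\ell+1/2$ and $\lambda=\ell(\ell+1)$. About the matter spectrum we assume only that
\begin{equation}\label{eq:env}
d_0+d_2k^2\leq\frac{1}{P(k)}\leq\frac{c_{-1}}{k}+c_0+c_2k^2+c_4k^4,
\end{equation}
with positive constants to be given in Sec.~\ref{sec:result}.

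For PBHs, $\dd E_{\rm s}/\dd\nu_{\rm s}$ is $\nu_{\rm s}^{-1/3}$ times a function of $\theta$. By Eq.~(\ref{eq:rate}), the integral over $\theta$ and the frequency dependence then cancel in $\mu$. The kernel is $\dd u=\uP\,\dd r$ with
\begin{equation}\label{eq:uP}
\uP=\frac{wD}{\int_{r>r_1}w\,\dd r},\qquad w=a^{4/3}(t_0/t)^{34/37},
\end{equation}
for every mass function, abundance and frequency in the inspiral band.

We first find the smallest power that an astrophysical population can have. For a real function $h(k)$, define a test function and its norm by
\begin{align}
\varphi(r)&=\sqrt{2/\pi}\int_0^\infty\dd k\,k\,j_\ell(kr)\,h(k),\label{eq:test}\\
\|\varphi\|^2&=\int_0^\infty\dd k\,h(k)^2/P(k).\nonumber
\end{align}
The function $kj_\ell(kr)$ is bounded uniformly for $r\geq r_1$, and $P$ is integrable by Eq.~(\ref{eq:env}). If $\|\varphi\|<\infty$, then $h$ is integrable and we may exchange integrals to get $\int\varphi\,\dd u=\int h\hat u\,\dd k$. The Cauchy--Schwarz inequality gives
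\begin{equation}\label{eq:cs}
\Big(\int\varphi\,\dd u\Big)^2\leq\|\varphi\|^2\,\Ct[u]
\end{equation}
for any finite signed kernel on $r\geq r_1$. We claim that the minimum of $\Ct$ over all astrophysical populations is attained and equals $F_\ell$, where
\begin{equation}\label{eq:floor}
F_\ell^{-1}=\min\big\{\|\varphi\|^2:\ \beta\varphi\geq1\ \text{on } I\big\}.
\end{equation}

The proof follows the usual treatment of equilibrium measures in potential theory \cite{Landkof}. Call $\varphi$ admissible if $\beta\varphi\geq1$ on $I$. Such a function of finite norm is constructed below. For an admissible $\varphi$ and any astrophysical population, Eq.~(\ref{eq:beta}) gives
\begin{equation}
\int\varphi\,\dd u\geq\int\beta\varphi\,\dd\mu\geq1 .
\end{equation}
Therefore $\Ct\geq\|\varphi\|^{-2}>0$. It remains to find a population and a test function for which equality holds. The covariance
\begin{equation}
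K(r,r')=\frac2\pi\int_0^\infty\dd k\,k^2P(k)\,j_\ell(kr)j_\ell(kr')
\end{equation}
is continuous on $I\times I$, and the probability measures on $I$ form a weakly compact set. Thus $\Ct[\beta\mu]$ has a minimizer $\mu_0$, with some value $F>0$. Replace $\mu_0$ by $(1-\epsilon)\mu_0$ plus a mass $\epsilon$ at a point $r\in I$. The derivative at $\epsilon=0$ cannot be negative, so
\begin{equation}
\beta(r)\int K(r,r')\,\beta(r')\,\dd\mu_0(r')\geq F\quad\text{on } I .
\end{equation}
With $u_0=\beta\mu_0$, this says that the test function generated by $h=P\hat u_0/F$ is admissible. Its squared norm is $\Ct[u_0]/F^2=1/F$. This proves the claim, with $F_\ell=F$.

Multiplying the bias of the minimizer by a constant larger than one produces every value above $F_\ell$. The astrophysical values of $\Ct$ therefore fill the interval $[F_\ell,\infty)$. The power at a given multipole separates PBHs from the whole class if and only if $\Ct[\uP]<F_\ell$.

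In the Limber approximation \cite{LoVerde} the same minimization gives
\begin{equation}\label{eq:limber}
F_\ell^{-1}\simeq\int_I\frac{r^2\,\dd r}{\beta^2P(L/r)} .
\end{equation}
This formula is a useful guide. It is not a proof of a bound, since the approximation fails for the narrow kernels that the class contains.

To obtain explicit bounds, we use the fact that
\begin{equation}
(Tg)(k)=\sqrt{2/\pi}\int_0^\infty\dd r\,kr\,j_\ell(kr)\,g(r)
\end{equation}
is a unitary map of $L^2(0,\infty)$ and is its own inverse. It turns the operator $\mathsf{H}=-\partial_r^2+\lambda/r^2$ into multiplication by $k^2$. In this notation $\hat u=T(u/r)$ for a kernel with a square-integrable density, and $h=T(r\varphi)$.

Hardy's inequality $\int g'^2\dd r\geq\frac14\int g^2r^{-2}\dd r$ \cite{Hardy} states that $\mathsf{H}\geq L^2/r^2$ as a quadratic form. Inversion reverses the order of positive operators, as is seen from $\langle g,A^{-1}g\rangle=\sup_f[2\langle g,f\rangle-\langle f,Af\rangle]$. For every $m>0$ we thus have
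\begin{equation}\label{eq:res}
\int_0^\infty\frac{(Tg)^2\,\dd k}{k^2+m^2}\leq\int_0^\infty\frac{g^2\,\dd r}{L^2/r^2+m^2}.
\end{equation}
For this shape of spectrum the Limber replacement $k\to L/r$ is an exact upper bound. Taking $g=u/r$ and $m^2=d_0/d_2$, and using the left side of Eq.~(\ref{eq:env}), we obtain
\begin{equation}\label{eq:ceil}
\Ct[u]\leq\int\frac{u(r)^2\,\dd r}{d_0r^2+d_2L^2}.
\end{equation}
Integrating Eq.~(\ref{eq:res}) over $m$ from $0$ to $\infty$ gives a second inequality,
\begin{equation}\label{eq:half}
\int_0^\infty\frac{(Tg)^2}{k}\,\dd k\leq\frac1L\int_0^\infty r\,g^2\,\dd r .
\end{equation}

We now construct a test function. Let $p(y)=3y^2-2y^3$, choose a width $0<\Delta\leq r_2/2$, and put $r_3=r_2+\Delta$. Define
\begin{equation}
\varphi_1(r)=\begin{cases}
p(r/r_1), & 0\leq r\leq r_1,\\
1, & r\in I,\\
p\big((r_3-r)/\Delta\big), & r_2\leq r\leq r_3,
\end{cases}
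\end{equation}
and $\varphi_1=0$ for $r>r_3$. This function is continuously differentiable, takes values in $[0,1]$, and becomes admissible after division by $\min_I\beta$. With $g=r\varphi_1$, the right side of Eq.~(\ref{eq:env}) and Eq.~(\ref{eq:half}) give
\begin{align}
\|\varphi_1\|^2\leq{}&\int\dd r\Big[\Big(\frac{c_{-1}r^3}{L}+c_0r^2+c_2\lambda\Big)\varphi_1^2\nonumber\\
&\qquad+c_2r^2\varphi_1'^2+c_4(\mathsf{H}g)^2\Big].
\end{align}
In the first line we use $\varphi_1\leq1$. The integral of $r^2\varphi_1'^2$ equals $12r_1/35$ over the inner ramp and is at most $6r_3^2/(5\Delta)$ over the outer one.

For the last term we treat the three regions in turn. On the inner ramp, with $y=r/r_1$,
\begin{equation}
r_1\mathsf{H}g=\lambda(3y-2y^2)-18y+24y^2 .
\end{equation}
This contributes $(4\lambda^2-6\lambda+36)/(5r_1)$, which is at most $4\lambda^2/(5r_1)$ since $\lambda\geq6$. On $I$ we have $\mathsf{H}g=\lambda/r$, which contributes $\lambda^2(1/r_1-1/r_2)$. On the outer ramp $|\mathsf{H}g|\leq(6r_3+3\Delta)/\Delta^2+\lambda/r_2$, which contributes at most $2(6r_3+3\Delta)^2/\Delta^3+\lambda^2/r_2$. Adding all the terms, we find $\|\varphi_1\|^2\leq Q_\ell$ with
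\begin{align}
Q_\ell={}&\frac{c_{-1}r_3^4}{4L}+\frac{c_0r_3^3}{3}+c_2\Big(\lambda r_3+r_1+\frac{6r_3^2}{5\Delta}\Big)\nonumber\\
&+c_4\Big(\frac{9\lambda^2}{5r_1}+\frac{2(6r_3+3\Delta)^2}{\Delta^3}\Big).\label{eq:Q}
\end{align}
For $\beta=B$ it follows that $F_\ell\geq B^2/Q_\ell$.

The PBH anisotropy is generated mostly at low redshift, where the matter distribution can be surveyed. Suppose that $\delta_0$ is known out to a distance $r_s\in I$. We can then subtract from the observed map the part that PBHs would produce within $r_s$. By Eq.~(\ref{eq:uP}) this template has no free parameter. Its kernel $v$ equals $\uP$ on $[r_1,r_s]$ and vanishes elsewhere, and we write $s=\int v\,\dd r$. The choice $r_s=r_1$, $s=0$ means that no template is used.

The residual map has kernel $u-v$. For an astrophysical population with $\beta=B>s$ we have $\int\varphi_1\,\dd(u-v)\geq B-s$. Equations (\ref{eq:cs}) and (\ref{eq:ceil}) then give the pair of bounds
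\begin{align}
\text{astrophysical:}\ \ &\Ct[u-v]\geq f_\ell\equiv\frac{(B-s)^2}{Q_\ell},\label{eq:A}\\
\text{PBH:}\ \ &\Ct[\uP-v]\leq U_\ell\equiv\int_{r>r_s}\frac{\uP^2\,\dd r}{d_0r^2+d_2L^2}.\label{eq:P}
\end{align}
The two hypotheses are separated wherever $f_\ell>U_\ell$.

\section{Theoretical results}\label{sec:result}

We evaluate the bounds for a flat Universe containing matter and a cosmological constant, with $\Omega_{\rm m}=0.315$ and $H_0^{-1}=4448$~Mpc \cite{Planck}. All numbers below were computed by hand from closed formulas and, for the integrals, by Simpson's rule on the nodes of Table~\ref{tab:bg}.

We take $r_2=11.6$~Gpc ($z\simeq31$) and $\Delta=100$~Mpc. We set $r_1=984$~Mpc ($z=0.235$). This is larger than the 200~Mpc used for the shot noise in Ref.~\cite{WVK}, and it keeps the relevant modes close to the linear regime. The PBH emission is truncated at $z=99$. Earlier emission adds to the monopole but has $D<0.013$, so including it would lower both $U_\ell$ and $s$.

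In the variable $\xi=a^{1/2}$ the background functions are
\begin{align}
J&\equiv H_0\Big|\frac{\dd r}{\dd\xi}\Big|=\frac{2}{\sqrt{\Omega_{\rm m}+(1-\Omega_{\rm m})\xi^6}},\\
t&\propto\operatorname{arcsinh}(\kappa\xi^3),\nonumber\\
D&\propto\xi^2\,{}_2F_1\big(\tfrac13,1;\tfrac{11}6;-\kappa^2\xi^6\big),\nonumber
\end{align}
with $\kappa^2=(1-\Omega_{\rm m})/\Omega_{\rm m}$. Table~\ref{tab:bg} gives $\int w\,\dd r=2.398/H_0$ and
\begin{equation}\label{eq:Bc}
B_{\rm c}\equiv\int_I\uP\,\dd r=0.333 .
\end{equation}
Templates reaching $z_s=1.04$ and $z_s=3$ have $s=0.156$ and $s=0.266$, respectively.

\begin{table}
\caption{Background functions at the quadrature nodes.}\label{tab:bg}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\xi$&$z$&$H_0r$&$J$&$w$&$D$\\ \hline
0.9&0.235&0.221&2.427&0.937&0.883\\
0.8&0.563&0.485&2.844&0.895&0.745\\
0.7&1.04&0.787&3.180&0.873&0.596\\
0.6&1.78&1.117&3.395&0.867&0.449\\
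0.5&3.00&1.463&3.504&0.872&0.315\\
0.4&5.25&1.816&3.548&0.887&0.203\\
0.3&10.1&2.171&3.561&0.909&0.114\\
0.2&24.0&2.528&3.563&0.942&0.0508\\
0.1&99.0&2.884&3.563&1.003&0.0127
\end{tabular}
\end{ruledtabular}
\end{table}

For the constants in Eq.~(\ref{eq:env}) we adopt, with lengths in Mpc,
\begin{gather}
d_0=10^{-5},\quad d_2=7\times10^{-3},\quad c_{-1}=5.5\times10^{-8},\nonumber\\
c_0=1.2\times10^{-5},\quad c_2=10^{-2},\quad c_4=3\times10^{-3}.
\end{gather}
Table~\ref{tab:P} compares these envelopes with the smooth fitting formula of Eisenstein and Hu \cite{EH}. At the listed points they leave a margin of at least $9\%$ on each side for the baryon oscillations. The table is a spot check, and Eq.~(\ref{eq:env}) remains an assumption about $P$. A common rescaling of $P$ and its envelopes leaves $f_\ell/U_\ell$ unchanged. Equation (\ref{eq:Q}) becomes
\begin{equation}\label{eq:Qnum}
Q_\ell\leq\frac{2.58\times10^8}{L}+6.43\times10^6+117L^2+5.5\times10^{-6}L^4 ,
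\end{equation}
and we use the right side as $Q_\ell$ from now on.

\begin{table}
\caption{The two sides of Eq.~(\ref{eq:env}) and the value of $1/P$ from the no-wiggle formula of Ref.~\cite{EH}, in units of $10^{-6}\,{\rm Mpc}^{-3}$. We use $\Omega_{\rm m}h^2=0.1431$, $\Omega_{\rm b}h^2=0.0224$, $n_s=0.965$ and $A_s=2.1\times10^{-9}$.}\label{tab:P}
\begin{ruledtabular}
\begin{tabular}{cccc}
$k\ [{\rm Mpc}^{-1}]$&left side&$1/P$&right side\\ \hline
0.001&10.0&55.4&67.0\\
0.003&10.1&22.0&30.4\\
0.01&10.7&12.3&18.5\\
0.02&12.8&15.1&18.8\\
0.04&21.2&26.8&29.4\\
0.1&80&91&113\\
0.2&290&320&417\\
1&7010&11100&13000
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{The astrophysical lower bound and the PBH upper bound for $B=1$. The entries $1/Q_\ell$ and $U_\ell$ are in units of $10^{-8}$. A ratio $f_\ell/U_\ell>1$ separates PBHs from every astrophysical population. Dashes mark entries that give no separation. For other values $B>s$, multiply the ratios by $(B-s)^2/(1-s)^2$.}\label{tab:res}
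\begin{ruledtabular}
\begin{tabular}{cccccccc}
&&\multicolumn{2}{c}{no template}&\multicolumn{2}{c}{$z_s=1.04$}&\multicolumn{2}{c}{$z_s=3$}\\
$\ell$&$1/Q_\ell$&$U_\ell$&$f_\ell/U_\ell$&$U_\ell$&$f_\ell/U_\ell$&$U_\ell$&$f_\ell/U_\ell$\\ \hline
2&0.91&--&--&2.27&0.29&0.187&2.6\\
10&3.22&--&--&2.26&1.0&0.187&9.3\\
20&5.25&--&--&2.23&1.7&0.186&15\\
50&8.45&21&0.40&2.07&2.9&0.181&25\\
120&9.74&8.4&1.16&1.49&4.6&0.158&33\\
150&9.26&6.2&1.5&1.26&5.2&0.145&34\\
200&8.05&4.0&2.0&0.96&6.0&0.124&35\\
300&5.59&2.03&2.7&0.57&6.9&0.088&34
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:res} shows the two bounds. The right side of Eq.~(\ref{eq:Qnum}) is convex in $L$, and $U_\ell$ decreases with $\ell$. Between two rows, $Q_\ell U_\ell$ is therefore at most the larger $Q_\ell$ times the earlier $U_\ell$. For $B=1$ this establishes the following statements.
\begin{itemize}
\item Without a template, the PBH power is below that of every astrophysical population at all $120\leq\ell\leq300$.
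\item With a template to $z_s=1.04$, the same holds for the residual power at all $20\leq\ell\leq300$.
\item With a template to $z_s=3$, it holds at all $2\leq\ell\leq300$, and the gap exceeds a factor of nine for $\ell\geq10$.
\end{itemize}
The deeper template also tolerates much weaker clustering. For $B=0.5$ it still gives separation at $20\leq\ell\leq300$.

The reason for the gap is that the PBH emission is spread almost uniformly in $r$, so that much of it comes from epochs with small $D$. An astrophysical population can also place its emission at high redshift, but it is then strongly biased and $bD$ stays large. At low multipoles nearby structure dominates the PBH power, and a template appears to be necessary. For $\ell=20$, the Limber approximation gives $\Ct[\uP]\approx3\times10^{-7}$, while Eq.~(\ref{eq:limber}) gives $F_\ell\approx7\times10^{-8}$. This estimate indicates that the low-multipole difference found in Ref.~\cite{WVK} depends on the merger history chosen there.

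We next include cosmic variance. Take a set of multipoles with $n=\sum(2\ell+1)$ real harmonic coefficients $a_{\ell m}$ of the full-sky residual map, and define
\begin{equation}
Y=\frac1n\sum_{\ell m}\frac{a_{\ell m}^2}{f_\ell}.
\end{equation}
We reject an astrophysical origin if $Y\leq\tau$, for a threshold $\tau<1$.

Under any astrophysical hypothesis, Eq.~(\ref{eq:A}) lets us write the signal as a Gaussian vector with variances $f_\ell$ plus an independent remainder. Any additive noise independent of $\delta_0$ can be included in this remainder. Anderson's inequality \cite{Anderson} states that translating a centered Gaussian vector cannot increase its probability of lying in a symmetric convex set. Together with the Chernoff bound for a $\chi^2$ variable, it gives
\begin{equation}\label{eq:pval}
\Pr(Y\leq\tau)\leq\Pr(\chi_n^2\leq n\tau)\leq\big(\tau e^{1-\tau}\big)^{n/2}.
\end{equation}
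This false-alarm probability requires no model of the merger history or of the noise.

Under the PBH hypothesis, suppose that the noise is isotropic and Gaussian with reduced power $\widetilde N_\ell$, and that $(U_\ell+\widetilde N_\ell)/f_\ell\leq q<\tau$. Then
\begin{equation}
\Pr(Y>\tau)\leq\big[(\tau/q)\,e^{1-\tau/q}\big]^{n/2}.
\end{equation}
The two bounds coincide for $\tau=q\ln(1/q)/(1-q)$. In the cosmic-variance limit and without a template, the single multipole $\ell=200$ has $n=401$ and $q=1/2$, and both error probabilities are below $10^{-5}$. With $z_s=3$, the multipoles $10\leq\ell\leq12$ have $n=69$ and $q=1/9$, and both are below $10^{-8}$.

If $\widetilde N_\ell$ is known, the same argument applies with $f_\ell+\widetilde N_\ell$ in place of $f_\ell$. For $q$ close to one, the error bound is then about $\exp[-n(1-q)^2/16]$. Using all of $150\leq\ell\leq300$ without a template, errors of order $10^{-5}$ are reached for $\widetilde N_\ell\approx5\times10^{-7}$.

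The bounds extend to a mixed population in which PBHs produce a fraction $x$ of $\overline\Omega$. The kernel is $u=x\uP+(1-x)u_{\rm A}$, where $u_{\rm A}$ is astrophysical. Since $\varphi_1\geq0$ everywhere,
\begin{equation}
\int\varphi_1\,\dd(u-v)\geq xB_{\rm c}+(1-x)B-s .
\end{equation}
For $B>B_{\rm c}$, Eq.~(\ref{eq:cs}) turns an upper limit on the power into a lower limit on the PBH fraction,
\begin{equation}\label{eq:x}
x\geq\frac{B-s-\big(Q_\ell\,\Ct[u-v]\big)^{1/2}}{B-B_{\rm c}} .
\end{equation}
For $B=1$ and a purely primordial sky, it certifies $x>0.59$ at $\ell=300$ without a template, and $x>0.9$ at $\ell=120$ with $z_s=3$.

Finally, we determine how much clustering can reveal at best. Suppose that the kernel $u$ is known on all of $I$, as it would be from an ideal cross-correlation with the density field. We disregard the PBH anisotropy generated beyond $r_2$, whose power is below $10^{-11}$ by Eq.~(\ref{eq:ceil}). Define
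\begin{equation}
\Sigma=\int_I\frac{\dd u}{\beta},\qquad S=\int_I\frac{\uP\,\dd r}{\beta}.
\end{equation}
A fraction $0\leq x<1$ is compatible with $u$ if and only if
\begin{equation}\label{eq:iff}
u-x\uP\geq0\ \text{on } I\quad\text{and}\quad\Sigma-xS\geq1-x .
\end{equation}
These conditions are necessary because $u-x\uP=(1-x)\,bD\,\mu_{\rm A}$, where $\mu_{\rm A}$ is a probability measure on $I$ and $bD\geq\beta$. To see that they are sufficient, put $Z=\Sigma-xS$ and choose
\begin{equation}\label{eq:mimic}
\mu_{\rm A}=\frac{u-x\uP}{Z\beta},\qquad bD=\frac{Z\beta}{1-x}.
\end{equation}
This is an astrophysical population, and it reproduces $u$.

There are two cases. If $S<1$, the compatible fractions are exactly those with
\begin{equation}\label{eq:interval}
\frac{1-\Sigma}{1-S}\leq x\leq x_{\max},
\end{equation}
where $x_{\max}$ is the largest number for which $x_{\max}\uP\leq u$ on $I$. A purely primordial sky has $\Sigma=S$, so it admits no astrophysical contribution at all. If the astrophysical bias law is known, so that $bD=\beta$, the left inequality is an equality. Any PBH fraction, however small, is then determined without reference to the merger history. The law of Ref.~\cite{WVK} gives $S=0.22$. Even the weak assumption $b\geq1$, or $\beta=D$, gives $S=0.89<1$.

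If $S\geq1$, the kernel $u=\uP$ satisfies Eq.~(\ref{eq:iff}) with $x=0$. The population in Eq.~(\ref{eq:mimic}) then produces the same clustering map as PBHs in every realization of $\delta_0$, apart from the small term from beyond $r_2$. No statistic of the common part, whether an autocorrelation or a cross-correlation, can separate them. For constant $\beta$ we have $S=B_{\rm c}/B$, so the dividing line is $B=B_{\rm c}\simeq0.33$. The test in Eqs.~(\ref{eq:A}) and (\ref{eq:P}) nearly reaches this line: with $r_s=r_2$ and $\ell=120$, it gives separation already for $B=0.35$.

\section{Conclusions and discussions}\label{sec:conc}

We have replaced the comparison of two particular angular spectra by a comparison of two classes of sources. Every background emitted after the first stars, by sources with $bD\geq\beta$, has a reduced power of at least $F_\ell$, and this bound is attained. The background of early-Universe PBH binaries obeys an upper bound that is independent of their mass function and abundance. For $bD\geq1$ the two do not overlap at $120\leq\ell\leq300$, and a template of the foreground matter extends the separation to low multipoles. The condition $S<1$ is necessary and sufficient for the clustering kernel to single out a primordial sky, and Eq.~(\ref{eq:interval}) gives all that the kernel implies about a mixture.

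We have not shown that a planned detector can make these measurements. Reaching $\ell\simeq120$ with a baseline of 2~AU requires frequencies above about $0.02$~Hz. The low-multipole test requires a deep matter map and sensitivity to reduced powers of order $10^{-8}$. The noise in a real map includes shot noise \cite{WVK,Alonso} and the variance of the GW field over a finite observing time, which is present even for a noiseless instrument \cite{Mentasti}. Noise independent of $\delta_0$ cannot invalidate Eq.~(\ref{eq:pval}), but it can remove the power of the test.

Several assumptions limit the scope of the results. First, the inequalities are exact for the linear density term of Eq.~(\ref{eq:map}). Velocity and potential terms become important for $\ell\lesssim10$, so the $\ell=2$ row of Table~\ref{tab:res} describes only the density contribution. Nonlinear growth raises the PBH power from the nearest shells at the highest multipoles, which is why we stop at $\ell=300$. We have not bounded either correction. Second, the lower limit on $bD$ is a physical input. Populations born mainly in very light halos may violate $B=1$, and Eq.~(\ref{eq:mimic}) shows that some such input is needed. Third, binary disruption or eccentricity would change $\uP$, and Eq.~(\ref{eq:P}) would have to be evaluated again with the new kernel. The astrophysical bound holds for any template with the corresponding value of $s$. Last, a map that is too smooth excludes an astrophysical origin but does not by itself exclude other early-Universe sources. Attributing it to PBH binaries also requires the $\nu^{2/3}$ spectrum and the correlation with matter predicted by Eq.~(\ref{eq:uP}).

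\end{document}
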